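\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf A short proof that magic rotations give quasi-optimal
separation and fill distances on all projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He (2017) showed that certain tensor product rotations of the integer lattice
yield quasi-Latin hypercube designs whose separation distance has the optimal
order on every projection.
We give a short proof that uses only linear algebra and one comparison of volumes.
Each nonzero lattice vector determines an explicit sublattice, and rounding to
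this sublattice gives both the separation bound and the fill bound.
The same argument covers sublattices of the integer lattice and the fill
distance on multivariate projections.
\end{abstract}

{\it Keywords:} Computer experiment, Dispersion, Fill distance,
Latin hypercube, Magic rotation, Maximum projection design.

\section{Introduction}
\label{sec:intro}

A design for a computer experiment should have no two points close together
and should leave no large region unexplored \citep{Johnson}.
Because the response may depend on only some of the inputs, the same is asked
of its projections \citep{Joseph}.
For a design $D\subset[0,1]^p$ and a nonempty $\gamma\subset\{1,\ldots,p\}$,
the projected separation and fill distances are
\[
\rho_\gamma(D)=\min_{x,y\in D,\ x\neq y}\|x-y\|_\gamma,
\qquad
\eta_\gamma(D)=\sup_{y\in[0,1]^p}\ \min_{x\in D}\|x-y\|_\gamma,
\]
where $\|x\|_\gamma=(\sum_{k\in\gamma}x_k^2)^{1/2}$.
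For a family of $n$-point designs, $\rho_\gamma$ is quasi-optimal if it is at
least a positive constant times $n^{-1/\card(\gamma)}$, and $\eta_\gamma$ is
quasi-optimal if it is at most a constant times $n^{-1/\card(\gamma)}$.
The designs are quasi-Latin hypercube designs if both properties hold whenever
$\card(\gamma)=1$.

Building on rotated sphere packing designs \citep{RSPD}, \citet{He} constructed
``magic'' rotations of $\mathbb{Z}^p$ for $p=2^z$.
His main result, Theorem~2.1 of that paper, is that they give quasi-Latin
hypercube designs with quasi-optimal $\rho_\gamma$ for every $\gamma$.
The proof has two separate parts.
Separation comes from a theorem of \citet{Besicovitch} and the integrality of an
algebraic norm, which show that the lattice is admissible, that is,
$\prod_k|x_k|$ is bounded away from zero over its nonzero vectors.
The fill distance comes from a long construction that applies Minkowski's first
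theorem to several boxes and combines the resulting vectors.

Other work can replace the second part once admissibility is known.
An admissible lattice meets every axis-parallel box of large enough volume.
\citet{Ullrich} deduced this from the lattice point counts of \citet{Skriganov},
and \citet{Temlyakov} proved it for Frolov lattices by Poisson summation.
The shortest such route known to us is to rescale the box to a cube, obtain $p$
short independent lattice vectors from Minkowski's second theorem, and round.
The last two steps are carried out by \citet{Dick}; see also \citet{Sakai}.

In this paper, we obtain both parts from one covering statement, in which the
$p$ independent vectors are given by a formula.
Admissibility is a consequence of this statement and needs no separate argument.
The proof uses no norms, field automorphisms, successive minima or Fourier
analysis, and it quotes no theorem from number theory or the geometry of numbers.

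The ingredients are classical, and our contribution is to reduce the theorem to them.
Multiplying a fundamental cell by a small algebraic number is the device in the
proof of the strong approximation theorem in \citet[Section~15]{Cassels}, which
is the closest antecedent of our argument.
\citet{Wengiel} has recently used such a rescaling to study empty boxes.
The averaging step is the principle of \citet{Blichfeldt}, and the trace argument
for square roots is folklore.
All three are proved here in the form needed.

\section{Theoretical results}
\label{sec:theory}

We first recall the construction of \citet{He}.
Vectors are rows, and $L(H)=\{aH:a\in\mathbb{Z}^p\}$ for a nonsingular
$p\times p$ matrix $H$.
A box is a product of $p$ closed bounded intervals.
Given a nonsingular $G$, an orthogonal $R$, a positive integer $n$ and
$\delta\in\mathbb{R}^p$, put
\begin{equation}\label{eqn:D}
h=\{n|\det(G)|\}^{-1/p},\qquad L=L(hGR),\qquad D=(L+h\delta)\cap[0,1]^p .
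\end{equation}
A fundamental cell of $L$ has volume $1/n$.
In practice $\delta$ is chosen so that $\card(D)=n$, but we need only $\card(D)\geq2$.

Let $p=2^z$ with $z\geq1$.
For $l=1,\ldots,z$, let $q_l$ be a positive integer and $V_l=(v_{l,i,j})$ a
nonsingular $2\times2$ integer matrix such that
\begin{equation}\label{eqn:Vq}
v_{l,1,1}^2+v_{l,2,1}^2=q_l(v_{l,1,2}^2+v_{l,2,2}^2).
\end{equation}
Set
\[
Q_l=\begin{pmatrix}1&1\\-q_l^{1/2}&q_l^{1/2}\end{pmatrix}.
\]
Condition (\ref{eqn:Vq}) says that the two columns of $V_lQ_l$ are orthogonal.
Let $W_l$ be the positive diagonal matrix for which the columns of $V_lQ_lW_l$
have unit length.
The rotation is the orthogonal matrix
\begin{equation}\label{eqn:R}
R=(V_zQ_zW_z)\otimes\cdots\otimes(V_1Q_1W_1)=VQW,
\end{equation}
where $V=V_z\otimes\cdots\otimes V_1$, and $Q$ and $W$ are defined likewise.
All three are nonsingular, $V$ is an integer matrix and $W$ is diagonal.
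Finally, write
\[
r_i=\prod_{l=1}^z q_l^{i_l/2},\qquad i=(i_1,\ldots,i_z)\in\{0,1\}^z .
\]

\begin{theorem}\label{thm:main}
Let $R$ be as in (\ref{eqn:R}), and assume that $r_i$ is irrational for every $i\neq0$.
Let $G$ be a nonsingular $p\times p$ integer matrix, and put
\[
s=|\det(GV)|,\qquad \beta=s\prod_{l=1}^z(1+q_l^{1/2}).
\]
Then, for every design $D$ in (\ref{eqn:D}) with at least two points and every
$\gamma$ with $\card(\gamma)=g\geq1$,
\[
\rho_\gamma(D)\geq g^{1/2}\beta^{-p/g}\,n^{-1/g},
\qquad
\eta_\gamma(D)\leq g^{1/2}\beta^{p/g}\,n^{-1/g}.
\]
\end{theorem}

The constant $\beta$ does not depend on $n$ or $\delta$.
Taking $G=I_p$, and using the second inequality only for $g=1$, gives
Theorem~2.1 of \citet{He} in full.
The proofs are in the appendix.
The one tool is the following covering property.

\begin{proposition}\label{prp:cover}
Under the assumptions of Theorem~\ref{thm:main}, let $x$ be a nonzero vector of $L$.
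Then any box whose $k$th side has length at least $\beta|x_k|$ for each $k$ meets
every translate of $L$.
\end{proposition}

We use the proposition in two directions.
A box that meets every translate of $L$ cannot be small, so $\prod_k|x_k|$ cannot
be small; this gives separation.
Conversely, the pigeonhole principle supplies a vector $x$ that fits any box of
large volume, so such a box cannot be empty; this gives the fill distance.

The irrationality assumption enters only through the next lemma, a form of the
theorem of \citet{Besicovitch}.

\begin{lemma}\label{lem:roots}
If $r_i$ is irrational for every $i\neq0$, then the $r_i$, $i\in\{0,1\}^z$, are
linearly independent over $\mathbb{Q}$.
\end{lemma}

Since $G$ is arbitrary, sublattices require no further work.
The following contains Corollary~2.5 of \citet{He}.

\begin{corollary}\label{crl:sub}
Let $R$ be as in Theorem~\ref{thm:main}, and let $L(G)$ be any sublattice of $\mathbb{Z}^p$.
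Then the $n$-point designs in (\ref{eqn:D}) have quasi-optimal separation and
fill distances on all projections.
This applies to the generators in \citet{He} of the packings in $4$, $8$ and $16$
dimensions, of the covering $L(G_{\mathrm{TC},8})$, and of the standard
interleaved lattices in $2^z$ dimensions, all of which are integer matrices.
\end{corollary}

As an example, take $z=1$, $q_1=2$, $G=I_2$, and $V_1$ with rows $(1,1)$ and $(3,2)$.
Then $s=1$ and $\beta^2=3+2\cdot2^{1/2}<6$.
On each margin, the separation distance therefore exceeds $1/(6n)$ and the fill
distance is below $6/n$.

\section{Densest packing-based maximum projection designs}
\label{sec:designs}

For $p=4$, $8$ and $16$, \citet{He} takes the $q_l$ to be the first $z$ of the
primes $2,5,13,17$, so the irrationality assumption holds.
His algorithm chooses $R$ from a finite list that does not depend on $n$.
With the largest $\beta$ on that list, Theorem~\ref{thm:main} therefore applies
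to the selected design, whichever selection criterion is used.

The constant $\beta$ was chosen for brevity and is too large to guide that selection.
The sharper separation constant of the norm argument can also be read from our proof.
The integer matrix $M$ in (\ref{eqn:M}) below has determinant $\prod_k\xi_k\neq0$, so
\[
\prod_{k=1}^p|x_k|=h^p\,|\det(M)|\det(W)\geq\frac{\det(W)}{n|\det(G)|},
\qquad 0\neq x\in L .
\]

Two other statements of \citet{He} are neither used nor reproved here: his
Proposition~2.2 on arbitrary lattices, which our argument bypasses, and his
Theorem~2.6 on the four-dimensional thinnest covering, whose generator is not an
integer matrix.

\appendix

\section{Proofs}
\label{sec:proof}

Write $i\oplus j$ for addition modulo 2 in $\{0,1\}^z$, and let
$c_{ij}=\prod_l q_l^{i_lj_l}$.
Then $c_{ij}$ is a positive integer and $r_ir_j=c_{ij}r_{i\oplus j}$.

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
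Let $K\subset\mathbb{R}$ be the rational span of the $r_i$, and let $m\geq1$ be its dimension.
The space $K$ is closed under multiplication.
For $\alpha\in K$, let $\tau(\alpha)\in\mathbb{Q}$ be the trace of the
$\mathbb{Q}$-linear map $y\mapsto\alpha y$ on $K$.

If $i\neq j$, then $\alpha=r_ir_j$ is irrational and $\alpha^2$ is an integer.
The matrix of this map has square $\alpha^2I_m$, so each of its eigenvalues is
$\alpha$ or $-\alpha$.
Thus $\tau(\alpha)$ is both rational and an integer multiple of $\alpha$, and so it is zero.
Consequently, if $\sum_ib_ir_i=0$ with rational $b_i$, then
$0=\tau(r_j\sum_ib_ir_i)=m\,b_jr_j^2$, and $b_j=0$ for every $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:cover}]
Index the rows of $Q$ by $i\in\{0,1\}^z$.
Row $i$ is the tensor product whose $l$th factor is $(1,1)$ if $i_l=0$ and
$(-q_l^{1/2},q_l^{1/2})$ if $i_l=1$.
Its entries are $\pm r_i$.
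Multiplying factor by factor shows that the coordinatewise product of rows $i$
and $j$ is $c_{ij}$ times row $i\oplus j$.
Hence $L(Q)$ is closed under coordinatewise multiplication.

We claim that the rows of $H=sQ\diag(x)$ are linearly independent vectors of $L$.
Since $GR=GVQW$, we can write $x=h\xi W$, where $\xi=bQ$ and $b$ is a nonzero
integer vector.
By Lemma~\ref{lem:roots}, each $\xi_k=\sum_i\pm b_ir_i$ is nonzero, so $H$ is nonsingular.
By the closure property,
\begin{equation}\label{eqn:M}
Q\diag(\xi)=MQ
\end{equation}
for an integer matrix $M$.
Therefore
\[
H=shMQW=M\{s(GV)^{-1}\}(hGR).
\]
As $s(GV)^{-1}$ is an integer matrix, the claim follows.

Now let $y$ be the center of the box, and let $t\in\mathbb{R}^p$.
Expand $y-t$ in the rows of $H$ and round each coefficient to a nearest integer.
This gives $u\in L$ with
\[
|y_k-t_k-u_k|\leq\frac12\sum_i|H_{ik}|=\frac{s|x_k|}{2}\sum_ir_i=\frac{\beta|x_k|}{2}
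\]
for every $k$.
Thus $u+t$ lies in the box.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a fundamental cell of $L$.
For any box $B$, the average of $\card\{(L+t)\cap B\}$ over $t\in F$ is
\begin{equation}\label{eqn:mean}
\frac{1}{\vol(F)}\sum_{u\in L}\vol\{(F+u)\cap B\}=n\vol(B).
\end{equation}

\emph{Separation distance.}
Let $x$ be the difference of two distinct points of $D$.
By Proposition~\ref{prp:cover}, a box with sides $\beta|x_k|$ meets every
translate of $L$, so (\ref{eqn:mean}) gives $n\beta^p\prod_k|x_k|\geq1$.
Since every $|x_k|\leq1$, the arithmetic--geometric mean inequality yields
\[
\|x\|_\gamma\geq g^{1/2}\prod_{k\in\gamma}|x_k|^{1/g}
\geq g^{1/2}\prod_{k=1}^p|x_k|^{1/g}\geq g^{1/2}(\beta^pn)^{-1/g}.
\]

\emph{Fill distance.}
Let $B\subset[0,1]^p$ be a box with sides $\ell_k$ and volume greater than $\beta^p/n$.
By (\ref{eqn:mean}), a box with sides $\ell_k/\beta$ contains two points of some
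translate of $L$.
Their difference is a nonzero $x\in L$ with $\beta|x_k|\leq\ell_k$ for every $k$.
By Proposition~\ref{prp:cover}, $B$ meets $L+h\delta$, and so it contains a point of $D$.

Put $\ell_0=(\beta^p/n)^{1/g}$.
If $\ell_0\geq1$, then $\eta_\gamma(D)\leq g^{1/2}\leq g^{1/2}\ell_0$.
Otherwise let $\ell_0<\ell\leq1$.
Every $y\in[0,1]^p$ lies in a box inside $[0,1]^p$ with side $\ell$ for
$k\in\gamma$ and side 1 for $k\notin\gamma$.
This box has volume $\ell^g>\beta^p/n$, so it contains a point of $D$.
Hence $\eta_\gamma(D)\leq g^{1/2}\ell$, and letting $\ell$ decrease to $\ell_0$
completes the proof.
\end{proof}

\end{document}
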